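\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\begin{center}
{\Large\bf Nonradial instability of barotropic thin shells with arbitrary EOS in general relativity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Static spherical thin shells of a barotropic fluid, hollow or surrounding a Schwarzschild black hole, are studied under nonspherical perturbations in full general relativity. We reduce the search for growing even-parity modes to an energy principle for a quadratic form in three variables. With its help we prove that a shell of radius $R$, surface density $\sigma>0$ and pressure $p$ has a growing mode in every multipole $\ell\ge2$, for all masses, all radii and all equations of state. The growth rate exceeds $\ell\sqrt{p/\sigma}/(12R)$. The mode is unique if $\dd p/\dd\sigma\ge p/\sigma$, and its rate is then $\ell\sqrt{p/\sigma}/R+O(1)$ at large $\ell$. Finally, we solve the dipole problem exactly and show that every such shell around a black hole is also unstable at $\ell=1$, however stiff it is.
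\end{abstract}

PACS number(s): 04.40.Dg, 04.25.Nx, 04.70.Bw, 97.10.Fy

Keyword(s): general relativity, thin shell, nonradial instability, energy principle

\bigskip

In this paper we ask whether a static, infinitely thin fluid shell can serve as a stable model of a star or of a circumstellar envelope. Such a shell is a timelike hypersurface separating an inner vacuum region $\Sigma^-$ from an outer one $\Sigma^+$, and its matter is tied to the jump of the extrinsic curvature by Israel's conditions \cite{isr}. For spherical motion the answer is known. Zloshchastiev \cite{zlo} found the equilibria for the linear equation of state (EOS) $p=\eta\sigma$ and showed that all of them are radially unstable. That conclusion is special to the EOS, because a large enough $\dd p/\dd\sigma$ makes the shell radially stable \cite{blp}.

Much less has been proved about nonspherical motion. Bi\v{c}\'ak and Schmidt \cite{bs} found Newtonian shells to be unstable. In general relativity, Yang, Bonga and Pan \cite{ybp} found a warping instability by a local analysis in the limit $\ell\to\infty$. The closest work is that of Pitre, Schneider and Poisson \cite{psp}, who computed the spectrum of hollow shells numerically, and analytically at small compactness. They found a growing mode for every compactness, adiabatic index and $\ell\ge2$ that they sampled. Growing modes have since been computed for sample shells around a black hole \cite{tz}. A dipole instability is known for test membranes, whose own gravity is neglected \cite{mnv}. To our knowledge, there has been no proof of instability at finite $\ell$ for a self-gravitating shell in a strong field. We give one here for the whole space of parameters, bound the growth rates and count the growing modes.

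Let the shell carry the stress-energy tensor $S_{ab}=(\sigma+p)u_au_b+p\,{}^{(3)}\!g_{ab}$, and let the metrics of $\Sigma^\pm$ be
\[
\dd s_\pm^2=-f_\pm\dd t_\pm^2+f_\pm^{-1}\dd r^2+r^2\dd\Omega^2,\qquad f_\pm=1-2M_\pm/r ,
\]
with $0\le M_-<M_+<R/2$. The shell is ordinary, i.e., $r$ increases outwards on both sides. The interior is flat if $M_-=0$ and contains a black hole otherwise. We use units $G=c=R=1$, and in each region we put
\[
k=\sqrt f,\qquad \mu=M/r,\qquad g=\mu/k,\qquad u=\mu/f .
\]
From now on a subscript $\pm$ denotes the value on the corresponding face of the shell, and square brackets always denote the jump, $[X]=X_+-X_-$. We abbreviate $x=k_-$ and $y=k_+$, so that $0<y<x\le1$. The junction conditions $8\pi S^a_b=-[K^a_b-K\delta^a_b]$ give the known equilibrium relations \cite{zlo,blp}
\begin{equation}
4\pi\sigma=x-y,\quad 8\pi p=[g+k],\quad h\equiv8\pi(\sigma+p)=[g-k],\quad
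\eta\equiv\frac p\sigma=\frac{1-xy}{4xy}. \label{bg}
\end{equation}
All four quantities are positive. The EOS enters the linearized problem only through the number $\beta=\dd p/\dd\sigma$, which may be any real number. The linear EOS has $\beta=\eta$.

We consider even-parity perturbations proportional to $\Y=Y_{\ell m}e^{s\tau}$, where $\tau=k_\pm t_\pm$ is the proper time of the static shell. Thus the time dependence in $\Sigma^\pm$ is $e^{\nu t}$ with $\nu=k_\pm s$. Until further notice $\ell\ge2$, and
\[
n=\frac{\ell(\ell+1)}2,\quad \lambda=n-1,\quad \Lambda=\lambda+3\mu,\quad
a=\frac\Lambda k=\frac nk+g-k,\quad b=\frac1a .
\]
The problem has two parts, the field off the shell and the matching on it.

(i) {\it The vacuum regions}. In the Regge-Wheeler gauge, which leaves no gauge freedom, the perturbation of the line element is
\[
\left\{-2\Phi\left(f\dd t^2+f^{-1}\dd r^2\right)+4\nu Uf^{-1}\dd t\,\dd r+2r^2\Psi\,\dd\Omega^2\right\}\Y ,
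\]
and the vacuum equations are \cite{rwz}
\begin{gather}
U'=\Psi-\Phi,\quad r\Psi'=-\Phi-(1-u)\Psi+\frac{nU}{rf},\quad
(\Phi+\Psi)'=-\frac{2u\Phi}r-\frac{\nu^2U}{f^2}, \nonumber\\
\Lambda(\Phi-u\Psi)+\lambda\Psi+\left(nu+\frac{\nu^2r^2}f\right)\frac Fr=0,\qquad
F\equiv r\Psi-U . \label{alg}
\end{gather}
They are equivalent to Zerilli's equation for $Z=F/\Lambda$, which in terms of $F$ reads
\begin{equation}
\left(\frac{fF'}{\Lambda^2}\right)'=\left(\frac{2n\lambda}{r^2\Lambda}+\frac{\nu^2}f\right)\frac F{\Lambda^2}. \label{zer}
\end{equation}
The metric is recovered from $\Lambda\Psi=fF'+nF/r$ and (\ref{alg}).

By a {\it growing mode} we mean a nonzero solution of the vacuum equations and junction conditions with $\mathrm{Re}\,s>0$ and the usual boundary behaviour. Namely, $F\sim e^{-\nu r_*}$ at infinity, where $r_*$ is the tortoise coordinate, and $F\sim e^{\nu r_*}$ at the horizon (or $F\sim r^{\ell+1}$ at the centre if $M_-=0$). These conditions fix $F$ in each region up to a factor.

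Define $E_\pm(s)=\mp(kF'/F)_\pm$. Multiplying (\ref{zer}) by $\bar F$ and integrating, we obtain
\begin{equation}
k_\pm E_\pm|Z_\pm|^2=\int_{\Sigma^\pm}\left\{f|F'|^2+
\left(\frac{2n\lambda}{r^2\Lambda}+\frac{k_\pm^2s^2}f\right)|F|^2\right\}\frac{\dd r}{\Lambda^2}. \label{en}
\end{equation}
The same integration, stopped at a zero of $F$, would force $s^2<0$. Hence a nontrivial $F$ has no zeros, and $E_\pm$ is well defined. For real $s>0$, Dirichlet's principle says that $k_\pm E_\pm$ is the minimum of the integral (\ref{en}) under the constraint $Z_\pm=1$. Therefore $E_\pm$ is positive, strictly increasing and concave in $s^2$, and so continuous. On the shell we have
\begin{equation}
\Psi_\pm=(n\mp k_\pm E_\pm)Z_\pm . \label{Psi}
\end{equation}

(ii) {\it The junction conditions}. These have been linearized before \cite{psp,pani}, but we need them in a symmetric form. Seen from either side, the shell lies at $r=1+k\zeta\Y$ and has the metric
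\begin{equation}
-(1+2\phi\Y)\dd\tau^2+(1+2\psi\Y)\dd\Omega^2, \label{ind}
\end{equation}
where $\phi=\Phi+g\zeta$ and $\psi=\Psi+k\zeta$. For $\ell\ge2$ no nontrivial infinitesimal change of the intrinsic coordinates preserves this form. Continuity of the metric therefore means $[\phi]=[\psi]=0$. The extrinsic curvature has the form
\begin{equation}
K^\tau_\tau=g+\alpha\Y,\qquad K^\tau_A=sw\,\partial_A\Y,\qquad
K^A_B=\left(k+\tfrac12\vartheta\Y\right)\delta^A_B-\zeta\,\Y^A{}_B , \label{K}
\end{equation}
where $\Y_{AB}$ is the traceless Hessian of $\Y$ on the unit sphere. From $\delta\Gamma^r_{tA}=\nu U\partial_A\Y$ one finds $w=\zeta+U/k$, that is,
\begin{equation}
w=\psi/k-aZ. \label{w}
\end{equation}
The $\tau$ and $A$ components of the vacuum Codazzi equation $\nabla_b(K^b_a-K\delta^b_a)=0$, taken in the metric (\ref{ind}), give the other two amplitudes:
\[
\vartheta=2nw+2(g-k)\psi,\qquad \alpha+\tfrac12\vartheta=s^2w-(g-k)\phi+\lambda\zeta .
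\]
Now introduce
\begin{equation}
q=\psi/n,\qquad \xi_\pm=a_\pm(Z_\pm-q),\qquad \chi=[w]/h=-q-[\xi]/h . \label{var}
\end{equation}
The $\tau A$ junction condition only says that the matter is displaced along the shell by $-\chi\nabla^A\Y$. The other conditions give the traceless stress $[\zeta]\Y_{AB}/8\pi$ and the amplitudes
\[
8\pi\delta\sigma=-[\vartheta]=2n[\xi],\qquad
8\pi\delta p=[\alpha+\tfrac12\vartheta]=h(s^2\chi-\phi)+\lambda[\zeta].
\]
Hence the EOS, $\delta p=\beta\,\delta\sigma$, takes the form
\begin{equation}
h(\phi+s^2q)=-(s^2+2n\beta)[\xi]+\lambda[\zeta]. \label{eos}
\end{equation}
A perfect fluid has no traceless stress, so $[\zeta]=0$. Further, $\Phi-u\Psi=\phi-u\psi$, so on each face eq.~(\ref{alg}) reads
\[
a(\phi+s^2q)+(s^2+nu)\xi+\lambda\Psi/k=0 .
\]
The full set of junction conditions is thus equivalent to
\begin{equation}
(s^2+nu_\pm)\xi_\pm-(s^2+2n\beta)\frac{a_\pm[\xi]}h+\frac{\lambda\Psi_\pm}{k_\pm}=0,
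\qquad nq[1/k]-[\Psi/k]=0 . \label{sys}
\end{equation}
Indeed, the first two equations say that both $\phi_+$ and $\phi_-$ have the value required by (\ref{eos}), and the third is $[\zeta]=0$. (As a check, insert formally the gravastar values $k_-=k_+$, $g_-=-2g_+$, $u_-=-2u_+$, $\Lambda_-=\lambda$, and put $Z_-=\Psi_-=0$. The solvability condition of (\ref{sys}) is then eq.~(6) of ref.~\cite{mp}.)

We take $\xi_+,\xi_-,q$ as the unknowns, so that $Z_\pm=q+b_\pm\xi_\pm$, and define the quadratic forms
\begin{align}
T&=[\xi]^2/h-[b\xi^2], \nonumber\\
Q_s&=s^2T+\frac{2n\beta}h[\xi]^2-n[ub\xi^2]+\lambda n\left[\frac{q^2-Z^2}k\right]
+\lambda\left(E_+Z_+^2+E_-Z_-^2\right). \label{Q}
\end{align}
They provide an energy principle in the spirit of the one for relativistic stars \cite{di}. The use of a form that depends on the growth rate is familiar from hydrodynamics \cite{gt}. Modes are always counted at fixed $\ell$ and $m$.

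\medskip
{\it Proposition 1.} Every growing mode has real $s$. For each $s_0>0$, the number of independent modes with $s>s_0$ equals the number of negative eigenvalues of $Q_{s_0}$.

{\it Proof:} By (\ref{Psi}), the derivatives of $Q_s/2$ with respect to $\xi_+$, $\xi_-$ and $q$ are the left sides of (\ref{sys}) multiplied by $-b_+$, $b_-$ and $\lambda$. So the modes correspond exactly to the nonzero vectors in the kernel of the matrix of $Q_s$.

The form $T$ is positive definite in $(\xi_+,\xi_-)$, because its coefficient of $\xi_-^2$ is positive and its determinant is
\[
b_+b_-\frac{[a]-h}h=b_+b_-\frac{n[1/k]}h>0 .
\]
Contract the matrix of $Q_s$ with a kernel vector and its complex conjugate, and use (\ref{en}). The result is $s^2\mathcal T+\mathcal U=0$, where $\mathcal U$ is real and
\[
\mathcal T=T(\xi,\bar\xi)+\lambda\sum_\pm k_\pm\int_{\Sigma^\pm}|Z|^2\frac{\dd r}f>0 .
\]
Thus $s^2$ is real, and $\mathrm{Re}\,s>0$ gives $s>0$.

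For $s_2>s_1>0$ the form $Q_{s_2}-Q_{s_1}$ is positive definite, by the properties of $T$ and $E_\pm$. The three eigenvalues of $Q_s$ are therefore continuous and strictly increasing in $s$. For $s\ge1$ we have $Q_s\ge Q_1+(s^2-1)T$, and on the line $\xi_\pm=0$, where $T$ vanishes, $Q_1=\lambda(E_++E_-)q^2$ is positive. Hence $Q_s$ is positive definite for large $s$. An eigenvalue that is negative at $s_0$ thus vanishes at exactly one $s>s_0$, and the others vanish at no such $s$, Q.E.D.

\medskip
To use this principle we need to control the response of the exterior field. Let
\[
D_0(k)=\frac{1+5k}3\quad(\ell=2),\qquad D_0(k)=1+(\ell-1)k\quad(\ell\ge3),
\]
so that $k\le D_0\le\ell\le n$ for $0\le k\le1$.

\medskip
{\it Proposition 2.} For all $s>0$,
\[
\ell\le E_+(s)\le s+D_0(y)/y .
\]

{\it Proof:} We use Sturm's comparison argument in $\Sigma^+$. Take $F>0$, and put $D=-rfF'/F$ and $\gamma=3\mu/\Lambda<1$. Then $D(1)=yE_+$, and eq.~(\ref{zer}) becomes $\mathcal R(D)=0$, where
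\[
\mathcal R(D)=D^2+fD-2nf-rfD'+2f\gamma(n-D)-\nu^2r^2 .
\]
Let $\hat D\ge0$ be a function of at most linear growth, and define $\hat F$ by $\hat D=-rf\hat F'/\hat F$ and $\hat F(1)=1$. Differentiation gives
\[
\left(\frac{(\hat D-D)F\hat F}{r\Lambda^2}\right)'=-\frac{F\hat F}{r^2f\Lambda^2}\,\mathcal R(\hat D).
\]
Here $0<\hat F\le1$, while $F$ and $F'$ decay exponentially. Integrating from $1$ to $\infty$, we see that if $\mathcal R(\hat D)$ has a fixed sign, then $\hat D(1)-D(1)$ has the same sign. Below we use $rfk'=k(1-k^2)/2$ and $\Lambda=\lambda+\frac32(1-k^2)$.

For $\hat D=\ell k$ we find
\[
\mathcal R=\frac{\ell k(1-k)}{2\Lambda}\bigl\{3k(1+k)(\ell+1-2k)-(1+3k)\Lambda\bigr\}-\nu^2r^2 .
\]
Since $\lambda\ge2(\ell-1)$, we have $3k(1+k)(\ell-1)\le(1+3k)\lambda$. Also $6k(1-k^2)\le\frac32(1+3k)(1-k^2)$. The sum of these two inequalities shows that $\mathcal R\le0$, which gives the lower bound.

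For $\hat D=D_0(k)+\nu r$ we find $\mathcal R=\mathcal R_0+2\nu r(D_0-f\gamma)\ge\mathcal R_0$, where $\mathcal R_0$ is the value at $\nu=0$. If $\ell\ge3$, then
\[
\mathcal R_0=1-k^2+\tfrac32(\ell-1)k(1-k)^2+2f\gamma(n-D_0)\ge0 .
\]
If $\ell=2$, then, because $(1+k)(8-5k)\ge7-3k^2$,
\[
\mathcal R_0=(1-k)\left\{\frac{2+7k-45k^2}{18}+2k^2\frac{(1+k)(8-5k)}{7-3k^2}\right\}
\ge\frac{(1-k)^2(2+9k)}{18}\ge0 .
\]
Since $\nu=ys$, this gives the upper bound, Q.E.D.

\medskip
The two propositions lead to the main result. In the statements of the theorems we restore $R$.

\medskip
{\it Theorem 1.} For all $0\le M_-<M_+<R/2$, all real $\beta$ and all $\ell\ge2$, the shell has a growing mode with
\[
s>\frac{\ell}{12R}\sqrt{\frac p\sigma}.
\]

{\it Proof:} We evaluate $Q_s$ on the vector $\xi_+=\xi_-=-1$, $q=b_-$. It has $\delta\sigma=0$ and $Z_-=0$, so both $\beta$ and $E_-$ drop out. Its exterior amplitude is
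\[
Z_+=d\equiv b_--b_+=\frac{(x-y)\Pi}{\Lambda_+\Lambda_-}>0,\qquad \Pi\equiv\lambda+\tfrac32(1+xy).
\]
Eq.~(\ref{Q}) gives
\[
Q_s=s^2d-n[ub]+\lambda n\left(b_-^2[1/k]-d^2/y\right)+\lambda E_+d^2 .
\]
We insert the identities
\[
[ub]=\frac d\Pi\bigl\{\lambda(1+2\eta)+3g_+g_-\bigr\},\qquad
b_-^2[1/k]=\frac d\Pi\left(1+\frac{\Lambda_+d}y\right),
\]
and $\Pi-\Lambda_+=\frac32y(x+y)$. With Proposition 2 this yields
\begin{equation}
\frac{Q_s}d\le s^2+\lambda d\,s-\Theta,\qquad
\Theta=\frac n\Pi\left(2\lambda\eta+3g_+g_-\right)-\frac{\lambda d}{y\Pi}J(x), \label{trial}
\end{equation}
where $J(x)=\Pi D_0-\frac32ny(x+y)$, and $D_0$ now stands for $D_0(y)$. We must show that the last term of $\Theta$ cannot cancel the first. From $\Lambda_-\ge\lambda$ and $x-y\le x(1-xy)$ we have
\begin{equation}
\frac{\lambda d}{y\Pi}\le\frac{4\eta x^2}{\Lambda_+}. \label{d}
\end{equation}
We claim that
\begin{equation}
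x^2J(x)\le N\equiv\frac{7n\lambda\Lambda_+}{16\left(\lambda+\frac32(1+y)\right)}. \label{claim}
\end{equation}
Since $J(x)=J(1)+\frac32y(n-D_0)(1-x)$ and $2x^2\le1+x$,
\[
x^2J(x)\le x^2J(1)+(1-x^2)\,\tfrac34y(n-D_0).
\]
It is therefore enough to bound each of $J(1)$ and $\frac34y(n-D_0)$ by $N$. Note that $N\ge N_0\equiv7n\lambda^2/(16(\lambda+3))$.

For $\ell=2$ we have $\frac34y(n-D_0)=\frac14y(8-5y)\le\frac45<\frac{21}{20}=N_0$. Further, $J(1)=(7+11y-12y^2)/6$, so
\[
24(7+3y)\bigl(N-J(1)\bigr)=144y(1-y)^2+\left(245-536y+303y^2\right)>0,
\]
the last quadratic having a negative discriminant.

For $\ell\ge3$ we have $\lambda\ge5$, so $N_0>n>\frac34y(n-D_0)$. As for
$J(1)=\lambda D_0+\frac32(1+y)(D_0-ny)$, there are three cases:
\begin{align*}
\ell=3:&\quad J(1)=\tfrac12(13+11y-12y^2)<8<N_0=\tfrac{525}{64},\\
\ell=4:&\quad J(1)=\tfrac12(21+36y-21y^2)<19<N_0=\tfrac{945}{32},\\
\ell\ge5:&\quad J(1)\le\lambda D_0+3(1-y)\le\lambda\ell<N_0 .
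\end{align*}
The last step holds because $N_0/(\lambda\ell)=7(\ell+1)\lambda/(32(\lambda+3))\ge147/136$. This proves (\ref{claim}).

Combining (\ref{trial})--(\ref{claim}) with $\Pi\le\lambda+\frac32(1+y)\le\frac52\lambda$, we obtain
\begin{equation}
\Theta\ge\frac{n\lambda\eta}{4\Pi}\ge\frac{n\eta}{10}. \label{Theta}
\end{equation}
Next, (\ref{d}) gives $\lambda d\le10\eta\lambda b_+$, while $\lambda b_-\le1$ gives $\lambda d\le1-\lambda b_+$. The product of these bounds shows that $(\lambda d)^2\le\frac52\eta$, so $\lambda d<\frac85\sqrt\eta$. At $s_0=\ell\sqrt\eta/12$ we therefore have
\[
\frac{Q_{s_0}}d\le\eta\ell\left(\frac\ell{144}+\frac2{15}-\frac{\ell+1}{20}\right)
=\frac{\eta\ell\,(60-31\ell)}{720}<0 .
\]
By Proposition 1 there is a mode with $s>s_0$, Q.E.D.

\medskip
The constant $1/12$ is not optimal. For a given shell, the positive root of the quadratic in (\ref{trial}) is a better explicit lower bound, and the next theorem shows that it is asymptotically exact.

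\medskip
{\it Theorem 2.} (a) If $\beta\ge p/\sigma$, there is exactly one growing even-parity mode for each $\ell\ge2$ and each $m$. (b) For a fixed shell with $\beta\ge0$, the largest growth rate obeys
\[
s_\ell=\frac\ell R\sqrt{\frac p\sigma}+O(1),\qquad \ell\to\infty .
\]

{\it Proof:} (a) By Proposition 1 and Theorem 1, it suffices to find a plane on which $Q_s\ge0$ for all $s>0$. Take $\xi_+=0$, so that $q=Z_+$ and $\xi_-=a_-(Z_--Z_+)$. From (\ref{bg}),
\[
\frac\beta h\ge\frac\eta h=\frac{1-xy}{2(x-y)(1+3xy)}\ge\frac1{8x}.
\]
Using also $a_-\ge\lambda/x$, $E_+\ge\ell$, $E_->0$ and $T\ge0$, we get
\[
\frac{Q_s}\lambda\ge\frac nx\left(u_-+\frac\lambda{4x^2}\right)(Z_+-Z_-)^2
+\left(\ell-\frac nx\right)Z_+^2+\frac nxZ_-^2 .
\]
The form on the right has a positive coefficient of $Z_-^2$. Put $1/x=1+z$ with $z\ge0$, so that $u_-=z+z^2/2$. The determinant of the form is then
\[
\frac{n\ell}x\left\{\frac{(\ell-1)(\ell-2)}8+\frac{\ell(\ell-1)}4z+\frac{\lambda+2}4z^2\right\}\ge0 ,
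\]
so the form is non-negative.

(b) In (\ref{trial}) we have $\lambda d\le1$ and $\Theta\ge2n\lambda\eta/(\lambda+3)-\ell/y$. Hence $s_\ell\ge\ell\sqrt\eta-O(1)$.

For the opposite bound put $\rho_\pm=\xi_\pm/\Lambda_\pm$. Then $q=Z_\pm-k_\pm\rho_\pm$, which gives
\[
\left[(q^2-Z^2)/k\right]=(x-y)\rho_-^2+y[\rho]^2-2Z_+[\rho].
\]
Discard the non-negative terms containing $\beta$, $E_-$ and $y[\rho]^2$, use $E_+\ge\ell$, and minimize over $Z_+$. This leaves
\[
Q_s\ge s^2T-n[g\Lambda\rho^2]+\lambda n(x-y)\rho_-^2-\lambda n^2[\rho]^2/\ell .
\]
If $\xi_\pm=0$, then $Q_s\ge0$. Otherwise write $\xi_-=\sqrt\lambda\,A$ and $[\xi]=B$, normalized by $A^2+B^2=1$. Uniformly in $A$ and $B$,
\begin{gather*}
[\rho]=O(\ell^{-2}),\qquad \lambda\rho_-^2=A^2+O(\ell^{-2}),\qquad
[g\Lambda\rho^2]=[g]A^2+O(\ell^{-1}),\\
T=4\pi\sigma A^2+B^2/h+O(\ell^{-1}).
\end{gather*}
By (\ref{bg}), it follows for large $\ell$ that
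\[
Q_s\ge s^2T-8\pi p\,nA^2-O(\ell)\ge(s^2-\eta\ell^2-C\ell)\,T ,
\]
with $C$ independent of $s$ and $\ell$. Proposition 1 now gives $s_\ell^2\le\eta\ell^2+C\ell$, Q.E.D.

\medskip
Radial stability requires $\beta$ to exceed a threshold \cite{blp}, which the value $\beta=\eta$ fails to reach \cite{zlo}. Part (a) therefore covers the linear EOS and every radially stable shell. Together with Theorem 1, it proves that the single growing even-parity mode seen in the samples of ref.~\cite{psp} is the general rule for such shells. Part (b) establishes the eikonal formula of ref.~\cite{ybp} for the global problem, with an error estimate.

It remains to treat $\ell=1$, where $n=1$, $\lambda=0$ and $a=3g$. This case admits an exact solution.

\medskip
{\it Theorem 3.} The even-parity dipole modes with $s\ne0$ are given by the roots $X=s^2R^2$ of
\begin{equation}
3(X+2\beta)\bigl\{(1+xy)X-2g_+g_-\bigr\}-(1+3xy)(X+u_+)(X+u_-)=0. \label{dip}
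\end{equation}
If $M_->0$, then for every real $\beta$ there is a growing mode with $s>\sqrt{M_+M_-}/R^2$, and for $\beta\ge0$ it is the only one. If $M_-=0$, a growing mode exists if and only if $\beta<\frac43\eta(1+\eta)$.

{\it Proof:} Even-parity vacuum perturbations with $\ell=1$ are pure gauge \cite{rwz}, so we keep both metrics unperturbed and vary only the two embeddings. A shift of $\tau$ brings the induced metric to the form (\ref{ind}). On each side, the general embedding compatible with this form is
\[
r=1+k\zeta\Y,\qquad kt=\tau-sZ\Y,\qquad \theta^A\to\theta^A-Z\nabla^A\Y ,
\]
where $\zeta$ and $Z$ are constants. Since $\nabla_A\nabla_B\Y=-\Omega_{AB}\Y$, it gives
\[
\phi=g\zeta-s^2Z,\qquad \psi=k\zeta+Z,\qquad w=\zeta-(g-k)Z .
\]
Thus (\ref{w}) holds again, and with it (\ref{var}) and (\ref{eos}). There is now no condition on $[\zeta]$, because $\Y_{AB}=0$.

In terms of the radial displacements $\varrho_\pm=k_\pm\zeta_\pm$ we have $\xi=-3g\varrho$ and $\phi+s^2\psi=(s^2+u)\varrho$. The condition $[\psi]=0$ merely fixes $[Z]$, and a common shift of $Z_\pm$ is a change of the intrinsic coordinates. The remaining conditions, $[\phi]=0$ and (\ref{eos}), are
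\[
h(s^2+u_\pm)\varrho_\pm=3(s^2+2\beta)[g\varrho].
\]
Their determinant vanishes exactly when (\ref{dip}) holds, in view of
\[
2h=(1+3xy)[1/k],\quad 2[g]=(1+xy)[1/k],\quad g_+u_--g_-u_+=-g_+g_-[1/k].
\]
For $s>0$ a nontrivial solution has $\varrho_+\neq0$. It changes the curvature invariants on the outer face, so it is not a gauge mode.

The left side of (\ref{dip}) is a quadratic in $X$ with leading coefficient $2$. If $M_->0$, it is negative at $X_1=2g_+g_-/(1+xy)$. Hence both roots are real, and the larger exceeds $X_1>M_+M_-/R^2$. For $\beta\ge0$ the quadratic is also negative at $X=0$, so the smaller root is negative. If $M_-=0$, the roots are $X=0$ and $X=3(1+y)\{\frac43\eta(1+\eta)-\beta\}$, Q.E.D.

\medskip
In particular, the shells with the linear EOS of ref.~\cite{zlo} are unstable in every multipole $\ell\ge0$. Note also that, as $\beta\to\infty$, the dipole rate of a shell around a black hole tends to $\sqrt{X_1}/R$ and not to zero. Even an incompressible shell drifts off centre.

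One may hope to stabilize the model with a solid crust. Let the shell be isotropic and elastic, with surface shear modulus $\varkappa\ge0$. Its traceless stress is then $2\varkappa\chi\Y_{AB}$. This vanishes at $\ell=1$, so Theorem 3 holds unchanged, which extends the dipole instability of ref.~\cite{mnv} to shells of any mass. For $\ell\ge2$ the condition $[\zeta]=0$ is replaced by $[\zeta]=16\pi\varkappa\chi$. By (\ref{var}) and (\ref{eos}), this amounts to adding $16\pi\varkappa\lambda\chi^2$ to $Q_s$, and the proof of Proposition 1 is unaffected. The right side of the inequality (\ref{trial}) gains the term
\[
\frac{16\pi\varkappa\lambda b_-^2}d=\frac{16\pi\varkappa\,\lambda x^2\Lambda_+}{(x-y)\Lambda_-\Pi}\le\frac{4\varkappa}\sigma .
\]
Taking $s$ small and using (\ref{Theta}), we conclude that every multipole $\ell\ge2$ with $\ell(\ell+1)>80\varkappa/p$ remains unstable.

To summarize, no choice of masses, radius or barotropic EOS makes an ordinary static fluid shell between two Schwarzschild regions linearly stable, and shear elasticity can protect only finitely many multipoles. The instability is present already in the quadrupole and, around a black hole, in the dipole. It is therefore not confined to the short wavelengths at which the thin-shell idealization is doubtful. Our proofs concern linear modes of shells without thickness or bending stiffness, with vacuum on both sides. A stable spherical model of a star or of a circumstellar shell has to give up at least one of the assumptions made here.

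\end{document}
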